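\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ur}{{\operatorname{ur}}}
\newcommand{\phihat}{\widehat{\phi}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

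\title[Elements of large prime order in Tate-Shafarevich groups]%
{Descent by isogeny and elements of large prime order in
Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p=19,37,43,67$ and $163$ we construct an elliptic curve over $\Q$
and a cubic polynomial $g$ such that each prime value of $g$ gives a
quadratic twist with an element of order $p$ in its Tate-Shafarevich
group. Bunyakovsky's conjecture for $g$ then yields infinitely many
genus one normal curves of degree $p$ violating the Hasse principle.
For $p=163$ we make the construction explicit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over $\Q$ and $p$ an odd prime. Cremona,
Fisher, O'Neil, Simon and Stoll \cite{CFOSS} show how to write the
elements of the middle term of
$$ 0 \to E(\Q)/pE(\Q) \to \Sel^{(p)}(E/\Q) \to \Sha(E/\Q)[p] \to 0 $$
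as genus one normal curves in $\PP^{p-1}$. The curves with non-zero
image on the right have points everywhere locally but no rational point.
One expects such curves to exist in abundance for every $p$.

This is known only for small primes. Cassels \cite{CasselsVI} showed that
$\Sha(E/\Q)[3]$ can be arbitrarily large. The same was proved for $p=5$
and $7$ by Fisher \cite{Fisher}, and for $p=13$ by Matsuno
\cite{Matsuno}. For general $p$ there are results in which the ground
field grows with $p$ (see \cite{Kloosterman}, \cite{ClarkSharif}), in
which the dimension grows with $p$ (see \cite{SW}), or in which $\Q$ is
replaced by a function field (see \cite{BC}). Individual curves over $\Q$
with large primes dividing $\#\Sha$ have been found by computing
$L$-values \cite{DS}. It is not known whether infinitely many primes
occur, and we know of no earlier construction of an infinite family over
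$\Q$ for any one prime $p \ge 19$.

The constructions for $p=5,7,13$ use families of curves with a
$p$-isogeny and many primes of multiplicative reduction. The primes
$p \ge 19$ for which a rational $p$-isogeny exists are $19,37,43,67$ and
$163$, by Mazur's theorem \cite{Mazur}. For these there are only six
$j$-invariants in all. They are integers, so multiplicative reduction is
not available. We show that a rational point can take its place.
We write $E_d$ for the quadratic twist of $E$ by $d$.

\begin{Theorem}
\label{main}
Let $p \in \{19,37,43,67,163\}$. There exist an elliptic curve $E/\Q$, a
number $d_0 \in \Q^\times$ and an irreducible cubic $g \in \Z[X]$, with
positive leading coefficient and no fixed prime divisor, having the
following properties. Let $n \ge 0$ be an integer and put
$d = d_0 \, g(n)$. \\
(i) We have
$\rank E_d(\Q) + \dim_{\F_p} \Sha(E_d/\Q)[p] \ge 3$. \\
(ii) If $g(n)$ is prime then $\Sha(E_d/\Q)$ has an element of order $p$.
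\end{Theorem}

Bunyakovsky's conjecture asserts that any such polynomial $g$ takes
infinitely many prime values.

\begin{Corollary}
\label{cor}
With the same notation, suppose either that $g$ takes infinitely many
prime values, or merely that $E_{d_0 g(n)}$ has rank at most $2$ for
infinitely many $n \ge 0$. Then there are infinitely many genus one normal
curves $C \subset \PP^{p-1}$ over $\Q$, with pairwise non-isomorphic
Jacobians, that are everywhere locally soluble but have no point over any
number field of degree prime to $p$.
\end{Corollary}

For the largest prime we have the following explicit version.

\begin{Theorem}
\label{explicit}
Let $A$ be the curve $y^2+y = x^3-2174420x+1234136692$, and let
$$ g(n) = \tfrac13 \big( 4(978n+691)^3 - 320160n - 227347 \big). $$
Let $n$ be a sufficiently large integer such that $2n+1$ is a quadratic
non-residue modulo $163$ and $\ell = g(n)$ is prime. Then $A_{-489\ell}$
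has rank $1$, and its Tate-Shafarevich group contains $(\Z/163\Z)^2$.
\end{Theorem}

These results fall short of the general problem in two ways. They concern
only five primes. Moreover, although Theorems~\ref{main}
and~\ref{explicit} are unconditional, we have not been able to prove the
hypothesis of Corollary~\ref{cor}. The obstacle is described in
Remark~\ref{obstacle}.

\medskip

The method is as follows. Let $\phi : E \to E'$ be a $p$-isogeny. A
formula of Cassels \cite{CasselsVIII} expresses the difference $t$ between
the dimensions of the Selmer groups of $\phi$ and of its dual as a sum of
local terms. When $t \ge 2$, twists of small rank have non-trivial
$\Sha[p]$. This is exploited in \cite{BKLOS} and \cite{SW}, which are the
closest earlier work. When $t=1$ the formula accounts for only one Selmer
class, and this normally comes from a generator of $E'(\Q)$. We choose
twists having a point on $E$ that does not come from $E'$. The point gives
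a class in the smaller Selmer group, and so forces a second class in the
larger one. If the rank is $1$ then neither of these two classes comes
from a rational point.

The other ingredients are familiar. The twists are those used by Gouv\^ea
and Mazur \cite{GM}. The rank is bounded by the $2$-descent of Mazur and
Rubin \cite{MR}. Combining an explicit point with prime values of
polynomials in order to determine a rank is the strategy of \cite{KP} and
\cite{Zywina}.

In \S\ref{isog} we recall Cassels' formula and its behaviour under
twisting. We construct the points in \S\ref{points} and bound the rank in
\S\ref{two}. Theorem~\ref{main} and its corollary are proved in
\S\ref{poly}, and Theorem~\ref{explicit} in \S\ref{example}.

\section{Descent by isogeny}
\label{isog}

Let $\phi : E \to E'$ be an isogeny over $\Q$ of odd prime degree $p$, with
dual $\phihat$. There is an exact sequence of $\F_p$-vector spaces
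\begin{equation}
\label{selseq}
0 \to E'(\Q)/\phi E(\Q) \to \Sel^{(\phi)}(E/\Q) \to \Sha(E/\Q)[\phi] \to 0,
\end{equation}
and likewise for $\phihat$.

\begin{Definition}
For each place $v$ of $\Q$ we put
$$ t_v(\phi) = \dim E'(\Q_v)/\phi E(\Q_v) - \dim E(\Q_v)[\phi]. $$
We write $t(\phi) = \sum_v t_v(\phi)$.
\end{Definition}

If $v \ne p, \infty$ then $p^{t_v(\phi)}$ is the ratio $c_v(E')/c_v(E)$ of
Tamagawa numbers; see \cite{Schaefer}, Lemma 3.8. So the sum is finite.
Cassels' formula (\cite{CasselsVIII}; see also \cite{KS}) states that
\begin{equation}
\label{cassels}
\frac{\#\Sel^{(\phi)}(E/\Q)}{\#\Sel^{(\phihat)}(E'/\Q)} \cdot
\frac{\#E'(\Q)[\phihat]}{\#E(\Q)[\phi]}
= p^{t(\phi)}
= \frac{\Omega(E') \prod_\ell c_\ell(E')}{\Omega(E) \prod_\ell c_\ell(E)},
\end{equation}
where $\Omega$ is the volume of the real points with respect to a minimal
differential. In particular $t(\phihat) = -t(\phi)$.

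\begin{Lemma}
\label{ineq}
Suppose that $E(\Q)[p] = E'(\Q)[p] = 0$. Let $r$ be the rank of $E(\Q)$ and
let $k = \dim E(\Q)/\phihat E'(\Q)$. Then
$$ \dim \Sha(E/\Q)[\phi] \ge t(\phi) + 2k - r. $$
\end{Lemma}
\begin{Proof}
Since $\phihat$ is injective on $E'(\Q)$, the sequence
$$ 0 \to E'(\Q)/\phi E(\Q) \stackrel{\phihat}{\longrightarrow}
E(\Q)/pE(\Q) \to E(\Q)/\phihat E'(\Q) \to 0 $$
is exact. Its middle term has dimension $r$, so its first term has
dimension $r-k$. The analogue of~(\ref{selseq}) for $\phihat$ gives
$\dim \Sel^{(\phihat)}(E'/\Q) \ge k$. Hence
$\dim \Sel^{(\phi)}(E/\Q) \ge t(\phi)+k$ by~(\ref{cassels}). We conclude
by~(\ref{selseq}).
\end{Proof}

Twisting by $d \in \Q^\times$ gives an isogeny $\phi_d : E_d \to E'_d$. Let
$S$ be the set consisting of $\infty$, $2$, $p$ and the primes of bad
reduction for $E$. It is unchanged if we replace $E$ by $E'$.

\begin{Lemma}
\label{twisting}
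(i) The integer $t(\phi_d)$ depends only on the classes of $d$ in
$\Q_v^\times/(\Q_v^\times)^2$ for $v \in S$. \\
(ii) After exchanging $\phi$ and $\phihat$ if necessary, there exists
$d_1 \in \Q^\times$ with $t(\phi_{d_1}) \ge 1$. \\
(iii) If $\ord_\ell(d)$ is odd for some prime $\ell \notin S$, then
$E_d(\Q)[p]$ and $E'_d(\Q)[p]$ are trivial.
\end{Lemma}
\begin{Proof}
(i) At a prime $\ell \notin S$ the curves $E_d$ and $E'_d$ have reduction
type $I_0$ or $I_0^*$. Their Tamagawa numbers are powers of $2$, and so
$t_\ell(\phi_d)=0$. \\
(ii) Since $p$ is odd, $\phi_d$ is surjective on real points. Complex
conjugation acts on its kernel by a sign, which changes with the sign of
$d$. So $t_\infty(\phi_d)$ is $-1$ for one sign of $d$ and $0$ for the
other. Choose $d<0$ that is a square at every finite place in $S$. Then
$t(\phi_d) = t(\phi) \pm 1$, so one of these two integers is non-zero. If
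it is negative we pass to the dual isogeny. \\
(iii) The inertia group at $\ell$ acts trivially on $E[p]$ and $E'[p]$. It
therefore contains an element acting as $-1$ on $E_d[p]$ and $E'_d[p]$.
\end{Proof}

\section{Points that do not lift}
\label{points}

We fix an equation $y^2=f(x)$ for $E$, with $f \in \Z[x]$ a monic cubic,
and write $E_d$ as $dy^2=f(x)$. If $\xi \in \Q$ and $d = f(\xi) \ne 0$ then
$$ P_\xi = (\xi,1) \in E_d(\Q). $$
The first lemma shows that twists of this form are subject to no local
restriction.

\begin{Lemma}
\label{anyclass}
Let $v$ be a place of $\Q$ and $d_v \in \Q_v^\times$. The set of
$\xi \in \Q_v$ with $f(\xi) \in d_v (\Q_v^\times)^2$ is open and non-empty.
\end{Lemma}
\begin{Proof}
It is open because $(\Q_v^\times)^2$ is open. It contains $\xi = d_v s^2$
when $|s|_v$ is large, since $f(\xi)/\xi^3$ is then close to $1$.
\end{Proof}

\begin{Lemma}
\label{nolift}
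There exist a prime $q \notin S$ and a non-empty open set
$U_q \subset \Z_q$ with the following property. If $\xi \in \Q \cap U_q$
then $d=f(\xi)$ is a square in $\Z_q^\times$, and
$P_\xi \notin \phihat_d E'_d(\Q)$.
\end{Lemma}
\begin{Proof}
Take $q \notin S$, not dividing the discriminant of $f$, that splits
completely in $\Q(E'[\phihat])$. The map
$\phihat : E'(\F_q) \to E(\F_q)$ has kernel of order $p$. The two groups
have the same order, so there is a point $Q \in E(\F_q)$ outside the image.
The image contains $pE(\F_q)$, and hence all points of order dividing $2$.
So $Q=(x_0,y_0)$ with $y_0 \ne 0$.

Let $U_q$ be the set of $\xi \in \Z_q$ reducing to $x_0$. For such $\xi$
we have $d = \eta^2$ with $\eta \in \Z_q^\times$. Over $\Q_q$ the isogeny
$\phihat_d$ is thereby identified with $\phihat$, and $P_\xi$ with
$(\xi,\eta)$. This point reduces to $\pm Q$, and so does not belong to
$\phihat E'(\Q_q)$.
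\end{Proof}

\section{Bounding the rank}
\label{two}

In this section we assume that $f$ has Galois group $S_3$. We identify
$E_d[2]$ with $E[2]$ for every $d$. For $d_v \in \Q_v^\times$ let
$$ L_v(d_v) \subset H^1(\Q_v,E[2]) $$
be the image of $E_{d_v}(\Q_v)/2E_{d_v}(\Q_v)$ under the Kummer map. For a
prime $\ell \notin S$ we put
$$ e(\ell) = \dim_{\F_2} E(\F_\ell)[2] \in \{0,1,2\}. $$
We use the following standard facts. The first is Tate local duality, and
for the others we refer to \cite{MR}, \S2.

\begin{itemize}
\item[(a)] Each $L_v(d_v)$ is its own annihilator under the local Tate
pairing $\langle \, , \, \rangle_v$ on $H^1(\Q_v,E[2])$.
\item[(b)] If $\ell \notin S$ then $\dim L_\ell(d_\ell) = e(\ell)$.
\item[(c)] If $\ell \notin S$ and $\ord_\ell(d_\ell)$ is even then
$L_\ell(d_\ell)$ is the unramified subgroup $H^1_\ur(\Q_\ell,E[2])$. If
$\ord_\ell(d_\ell)$ is odd then it meets this subgroup trivially.
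\end{itemize}

\begin{Definition}
(i) A {\em twisting datum} $\delta = (T,(d_v)_{v \in T})$ consists of a
finite set of places $T \supset S$ and elements $d_v \in \Q_v^\times$. \\
(ii) We say that $d \in \Q^\times$ {\em matches} $\delta$ if
$d \in d_v (\Q_v^\times)^2$ for all $v \in T$. \\
(iii) We write $\Sel(\delta)$ for the finite group of classes
$a \in H^1(\Q,E[2])$ that are unramified outside $T$ and satisfy
$a_v \in L_v(d_v)$ for all $v \in T$.
\end{Definition}

\begin{Lemma}
\label{drop}
Let $a \in \Sel(\delta)$, and let $\ell \notin T$ be a prime with
$e(\ell)=1$ and $a_\ell \ne 0$. Let $\delta'$ be obtained from $\delta$ by
adjoining $\ell$, together with any $d_\ell$ of odd valuation. Then
$\Sel(\delta')$ is a proper subgroup of $\Sel(\delta)$.
\end{Lemma}
\begin{Proof}
Let $b \in \Sel(\delta')$. By (a) and (c) we have
$\langle a_v,b_v \rangle_v = 0$ for all $v \ne \ell$. The reciprocity law
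for the Brauer group then gives $\langle a_\ell,b_\ell \rangle_\ell=0$. The
unramified subgroup at $\ell$ is spanned by $a_\ell$ and is its own
annihilator. So $b_\ell$ is unramified, and therefore zero by~(c). It
follows that $b \in \Sel(\delta)$ and $b \ne a$.
\end{Proof}

\begin{Lemma}
\label{kill}
Every twisting datum can be extended to a datum $\delta$ with
$\Sel(\delta)=0$.
\end{Lemma}
\begin{Proof}
By Lemma~\ref{drop} and induction it is enough to show that, for each
non-zero $a \in H^1(\Q,E[2])$, there are infinitely many primes $\ell$ with
$e(\ell)=1$ and $a_\ell \ne 0$.

We represent $a$ by a cocycle and put $L = \Q(E[2])$. Since
$H^1(S_3,E[2])=0$, the restriction of $a$ to $G_L$ is a non-zero
homomorphism. Its image is a Galois submodule of $E[2]$, and so is all of
$E[2]$. Let $\sigma \in G_\Q$ act on the roots of $f$ as a transposition.
For $\tau \in G_L$ we have $a(\tau\sigma) = a(\tau)+a(\sigma)$. Replacing
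$\sigma$ by a suitable $\tau\sigma$ we may therefore assume that
$a(\sigma)$ lies outside the line $(\sigma-1)E[2]$.

By the Chebotarev density theorem, infinitely many primes $\ell \notin S$
have Frobenius $\sigma$ in a finite Galois extension containing $L$
through which $a$ factors. For these $e(\ell)=1$, and $a_\ell$ is the
non-zero element of $H^1_\ur(\Q_\ell,E[2]) \cong E[2]/(\sigma-1)E[2]$.
\end{Proof}

For $d \in \Q^\times$ we put
$$ w_T(d) = \sum_{\ell \notin T, \,\, \ord_\ell(d) \text{ odd}} e(\ell). $$

\begin{Lemma}
\label{rankbound}
If $\Sel(\delta)=0$ and $d$ matches $\delta$, then
$\rank E_d(\Q) \le w_T(d)$.
\end{Lemma}
\begin{Proof}
We restrict classes in $\Sel^{(2)}(E_d/\Q)$ to the primes occurring in the
sum. By (c) the kernel of this map is contained in $\Sel(\delta)$. By (b)
its image has dimension at most $w_T(d)$.
\end{Proof}

\section{Constructing the polynomial}
\label{poly}

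We now combine the two descents.

\begin{Proposition}
\label{combine}
Let $\phi : E \to E'$ be an isogeny over $\Q$ of odd prime degree $p$.
Suppose that $f$ has Galois group $S_3$, and that $t(\phi_{d_1}) \ge 1$ for
some $d_1 \in \Q^\times$. Then there exist a finite set of places
$T \supset S \cup \{3\}$, and non-empty open sets $U_v \subset \Q_v$ for
the finite places $v \in T$, with the following property. If $\xi \in \Q$
belongs to every $U_v$, and $d = f(\xi)$ has the same sign as $d_1$, then
$$ \dim \Sha(E_d/\Q)[p] \,\ge\, 3 - \rank E_d(\Q) \,\ge\, 3 - w_T(d). $$
\end{Proposition}
\begin{Proof}
We build a twisting datum. We start with $d_v=d_1$ for $v \in S$. We adjoin
the prime $q$ of Lemma~\ref{nolift} with $d_q=1$, and one further prime
$q'$ with $d_{q'}=q'$. If the prime $3$ is not yet present we adjoin it
with $d_3=1$. Finally we use Lemma~\ref{kill} to extend to a datum
$\delta = (T,(d_v))$ with $\Sel(\delta)=0$.

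We take $U_q$ from Lemma~\ref{nolift} and the other $U_v$ from
Lemma~\ref{anyclass}. If $\xi$ is as in the statement then $d$ matches
$\delta$. By Lemma~\ref{twisting} we have $t(\phi_d) \ge 1$, and neither
$E_d$ nor $E'_d$ has a rational point of order $p$. The point $P_\xi$ shows
that $k \ge 1$ in Lemma~\ref{ineq}. This gives the first inequality. The
second is Lemma~\ref{rankbound}.
\end{Proof}

\noindent{\sc Proof of Theorem~\ref{main}:}
Elliptic curves with the following $j$-invariants admit a rational
$p$-isogeny; cf. \cite{Mazur}.
$$ \begin{array}{r|l}
p & j \\ \hline
19 & -2^{15} \cdot 3^3 \\
37 & -7 \cdot 11^3 \\
43 & -2^{18} \cdot 3^3 \cdot 5^3 \\
67 & -2^{15} \cdot 3^3 \cdot 5^3 \cdot 11^3 \\
163 & -2^{18} \cdot 3^3 \cdot 5^3 \cdot 23^3 \cdot 29^3
\end{array} $$
None has a rational point of order $2$, since there is no rational cyclic
isogeny of degree $2p$ for these primes \cite{Kenku}. Each has $j<1728$,
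and so negative discriminant. Hence the $2$-division field has Galois
group $S_3$. An isogeny of odd degree does not change this field. By
Lemma~\ref{twisting}(ii) we may therefore choose $\phi : E \to E'$ and
$d_1$ satisfying the hypotheses of Proposition~\ref{combine}. Let
$\varepsilon = \pm 1$ be the sign of $d_1$.

Let $N$ be the product of the primes in $T$. By strong approximation there
exists $\xi_0 \in \Z[1/N]$ lying in every $U_v$. Let
$m = \prod_{v \mid N} v^{\ord_v f(\xi_0)}$, and let $M$ be a power of $N$.
We put $d_0 = \varepsilon m$ and
$$ g(X) = d_0^{-1} f(\xi_0 + \varepsilon M X) \in \Z[1/N][X]. $$
This is an irreducible cubic with leading coefficient $M^3/m>0$. Its
constant term is a unit at each $v \mid N$. We take $M$ so large that, for
each $v \mid N$, the other coefficients are divisible by $v$ and
$\xi_0 + M \Z_v \subset U_v$. Then $g \in \Z[X]$ and its values are coprime
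to $N$. A prime $\ell \nmid N$ is at least $5$, and $g$ has at most $3$
roots modulo $\ell$. So $g$ has no fixed prime divisor. After translating
$X$ by an integer we may assume that $g(n)>0$ for all $n \ge 0$.

Proposition~\ref{combine} now applies to $d = d_0 \, g(n)$ for every
$n \ge 0$. This proves~(i). If $g(n) = \ell$ is prime then
$w_T(d) = e(\ell) \le 2$, which proves~(ii).
\hspace*{\fill}$\Box$\par\medskip

\noindent{\sc Proof of Corollary~\ref{cor}:}
Under either hypothesis Theorem~\ref{main} gives infinitely many $n$ with
$\Sha(E_{d_0 g(n)}/\Q)[p] \ne 0$. By Siegel's theorem \cite{Siegel} each
equation $cy^2=g(n)$ has only finitely many solutions in integers. So these
$n$ give infinitely many classes in $\Q^\times/(\Q^\times)^2$, and hence
infinitely many twists that are non-isomorphic over $\Q$.

We lift an element of order $p$ in $\Sha$ to the $p$-Selmer group. The lift
has trivial obstruction, and so is represented by a genus one normal curve
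$C \subset \PP^{p-1}$; see \cite{CFOSS}, Introduction and \S2. If $C$ has a
point over a field of degree $s$ then, by restriction and corestriction,
its class is killed by $s$. So $p$ divides $s$.
\hspace*{\fill}$\Box$\par\medskip

\begin{Remark}
\label{obstacle}
Proposition~\ref{combine} allows $\xi = a/b$ to have a variable
denominator. Then $d$ equals $b F(a,b)$ modulo squares, where $F$ is the
binary cubic form attached to $f$. Irreducible binary cubic forms are known
to represent infinitely many primes, by work of Heath-Brown and Moroz
\cite{HBM}. However the prime factors of $b$ also contribute to $w_T(d)$.
To make Corollary~\ref{cor} unconditional it would suffice to have their
theorem, with congruence conditions, under the extra requirement that $f$
is irreducible modulo every prime factor of $b$ outside $T$. We have not
proved this.
\end{Remark}

\section{An explicit family for $p=163$}
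\label{example}

The curve $A$ of Theorem~\ref{explicit} has minimal discriminant $-163^3$
and complex multiplication by the ring of integers $\mathcal O$ of
$\Q(\sqrt{-163})$. The endomorphism $\sqrt{-163}$ gives an isogeny
$$ \phi : A_{-163} \to A $$
of degree $163$ defined over $\Q$. Here $S = \{\infty,2,163\}$. We use one
tabulated fact, namely that $\Sel^{(2)}(A/\Q)$ has order $2$. (The curve
has conductor $26569$, rank $1$ and trivial $\Sha[2]$; see \cite{Tables}.)

\begin{Lemma}
\label{t=1}
We have $t(\phi)=1$.
\end{Lemma}
\begin{Proof}
We use the right hand side of~(\ref{cassels}). The reduction types at
$163$ are $III$ and $III^*$, so the Tamagawa numbers cancel. Both curves
have connected real locus.

Let $\lambda \mathcal O$ be the period lattice of $A$. The Eisenstein
series $E_4$ and $E_6$ are positive at $(1+\sqrt{-163})/2$, whereas $A$ has
invariants $c_4>0$ and $c_6<0$. So $\lambda$ is purely imaginary and
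$\Omega(A) = |\lambda| \sqrt{163}$. The minimal model of $A_{-163}$ has
discriminant $-163^9$ and period lattice
$(\lambda/\sqrt{-163}) \mathcal O$. Thus
$\Omega(A_{-163}) = |\lambda|/\sqrt{163}$, and the ratio of periods is
$163$.
\end{Proof}

\begin{Lemma}
\label{rank1}
Let $\ell \nmid 2 \cdot 3 \cdot 163$ be a prime such that $3\ell$ is a
square in both $\Q_2$ and $\Q_{163}$. Then $A_{3\ell}$ has rank at most $1$.
\end{Lemma}
\begin{Proof}
We apply \S\ref{two} to $A$. The datum $\delta$ with $T=S$ and all $d_v=1$
has $\Sel(\delta) = \Sel^{(2)}(A/\Q)$, of order $2$. The reduction of $A$
modulo $3$ is $y^2+y=x^3+x+1$. Its group of points is cyclic of order $4$,
generated by the reduction of $(850,68) \in A(\Q)$. So $e(3)=1$, and the
class of this point is non-zero at $3$. By Lemma~\ref{drop}, adjoining the
prime $3$ with $d_3=3\ell$ gives a datum $\delta'$ with $\Sel(\delta')=0$.
It is matched by $3\ell$.

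Since $3$ is a non-residue modulo $163$, so is $\ell$. By quadratic
reciprocity the discriminant of $A$ is a non-residue modulo $\ell$. Hence
$e(\ell)=1$, and we are done by Lemma~\ref{rankbound}.
\end{Proof}

\noindent{\sc Proof of Theorem~\ref{explicit}:}
Completing the square, we write $A_d$ as $dy^2=h(x)$ where
$$ h(x) = 4x^3 - 163 \cdot 53360 \, x + 163^2 \cdot 185801. $$
Let $x_n = -163(978n+691)$. A direct calculation gives
$$ h(x_n) = -163^3 \cdot 3g(n), $$
and also
$$ 3g(n) \equiv 1 \pmod 8, \qquad 3g(n) \equiv -14(2n+1) \pmod{163}. $$
Since $-14$ is a non-residue modulo $163$, our hypotheses show that $3\ell$
is a square at every place in $S$.

We consider $\phi_{3\ell} : A_{-489\ell} \to A_{3\ell}$. By
Lemmas~\ref{twisting} and~\ref{t=1} we have $t(\phi_{3\ell})=1$, and neither
curve has a rational point of order $163$. By Lemma~\ref{rank1} their
common rank $r$ is at most $1$.

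The point $(x_n,163)$ lies on $A_{-489\ell}$. On $x$-coordinates
$\phihat_{3\ell}$ is given by a rational function $R \in \Q(x)$ that is
independent of $\ell$ and has $82$ distinct poles. A rational function with
at least three distinct poles takes integer values at only finitely many
rational arguments \cite{Siegel}. So for $n$ sufficiently large
$x_n \notin R(\Q)$, and our point does not belong to
$\phihat_{3\ell} A_{3\ell}(\Q)$. In the notation of Lemma~\ref{ineq} we
therefore have $1 \le k \le r \le 1$. That lemma gives
$$ \dim \Sha(A_{-489\ell}/\Q)[163] \ge 1+2-1 = 2 $$
as required.
\hspace*{\fill}$\Box$\par\medskip

\end{document}
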